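\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\rm E}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Coverage Analysis by Counting in Downlink Multi-Antenna Heterogeneous Networks with Interference Nulling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui, Wu, Jiang and Clerckx obtained the coverage probability of user-centric interference nulling (IN) in a two-tier multi-antenna heterogeneous network (HetNet). Their proof, like the later Toeplitz matrix method, rests on high-order derivatives of the Laplace transform of the interference. In this paper, we prove their theorem by counting. Each interferer receives a geometrically distributed integer mark, and a user is covered exactly when the marks add up to less than the number of degrees of freedom (DoF) of its signal. The numbers of interferers with marks $1,2,\ldots$ are independent Poisson variables, and the coverage formula is the list of their favorable outcomes. No transform, high-order derivative, recursion or power series is needed. The same count yields the asymptotic results for low and high signal-to-interference ratio (SIR) thresholds. For unequal path loss exponents, it gives the exact high-threshold behavior, for which Cui \emph{et al.} had bounds.
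\end{abstract}

\section{Introduction}

In a HetNet, macro and pico base stations (BSs) share one band, and interference limits coverage. A multi-antenna BS can divide its DoF between serving its own user and protecting others. In \cite{li15}, a user-centric IN scheme of this kind is analyzed for one tier. In \cite{cui16}, Cui, Wu, Jiang and Clerckx treat two tiers and make the number of DoF available for IN adjustable. Their main theorem \cite[Theorem~1]{cui16} expresses the coverage probability at every SIR threshold, and their other three theorems describe its limits.

With single-antenna BSs placed according to a Poisson point process (PPP) and Rayleigh fading, the coverage probability follows from the Laplace transform of the interference \cite{andrews11}. With $M$ DoF for the signal, the standard approach needs $M-1$ derivatives of this transform. For example, \cite{gupta14} and \cite{cui16} compute them by Fa\`a di Bruno's formula. Specifically, \cite{cui16} expands the gamma tail by the multinomial theorem, converts the terms into derivatives, evaluates the transforms by the probability generating functional, and then differentiates repeatedly under the integral sign.

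The simplest alternative known to us is the Toeplitz matrix method of \cite{li14,li15}, whose general form in \cite{yu18} covers HetNets. There, Leibniz's rule gives a recursion for the derivatives, and a differential equation for a power series solves the recursion. The result is compact. However, one must still evaluate the transform and differentiate its logarithm $M-1$ times. To reach the explicit formula of \cite{cui16}, one must also expand the exponential of a power series.

In this paper, we identify the random integer whose distribution these calculations produce, and read off that distribution directly. The contributions are as follows.
\begin{itemize}
\item We prove \cite[Theorem~1]{cui16}, for all parameter values and in its original form, from two textbook properties of Poisson processes and one change of variable.
\item We deduce the low SIR threshold result \cite[Theorem~2]{cui16} from a two-sided bound, without expanding special functions or passing to the limit in an infinite series.
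\item We obtain one high SIR threshold result for arbitrary path loss exponents. It contains \cite[Theorem~4]{cui16} and sharpens \cite[Theorem~3]{cui16}.
\end{itemize}

The ingredients are classical. These include viewing a gamma variable as a Poisson arrival time \cite{kingman93}, and sampling the terms of a random sum by an independent Poisson process, a device familiar from the theory of random partitions \cite{pitman06}. Measuring interferers relative to the serving BS, and describing low-threshold outage by a moment of the relative interference, follow \cite{ganti16}. The high-threshold rescaling is used for one tier in \cite{ganti16,miyoshi17}. What we add is the use of integer marks to derive the coverage formula. Table~\ref{tab:not} collects the main symbols.

\begin{table}[h]
\caption{Key notations.}\label{tab:not}
\centering
\begin{tabular}{|c|l|}
\hline
$\lambda_i,P_i,N_i,\alpha_i$ & BS density, power, antennas and path loss exponent of tier $i$\\ \hline
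$\delta_i$ & $2/\alpha_i\in(0,1)$\\ \hline
$j,Y_j,M_j$ & Serving tier, serving distance and DoF of the desired signal\\ \hline
$U,T_j,p_c$ & Maximum IN DoF, IN threshold and IN probability\\ \hline
$\beta,\mathcal S_j,\mathcal S$ & SIR threshold, per-tier and overall coverage probabilities\\ \hline
\end{tabular}
\end{table}

\section{Network Model}

We use the model of \cite{cui16}. Macro-BSs (tier 1) and pico-BSs (tier 2) form independent homogeneous PPPs in the plane with densities $\lambda_1$ and $\lambda_2$. A BS of tier $i$ has power $P_i$ and $N_i$ antennas, where $N_1>N_2$. Its path gain at distance $r$ is $r^{-\alpha_i}$, where $\alpha_i>2$. Users have one antenna, fading is Rayleigh, every BS serves one user per slot, and noise is neglected.

\subsection{User Association}

The typical user $u_0$ is at the origin and joins the BS with the largest average received power. Suppose that this BS is in tier $j$ at distance $y$. The signal-to-individual-interference ratio (SIIR) of a tier-$i$ BS at distance $r$ is $t=P_jy^{-\alpha_j}/(P_ir^{-\alpha_i})$. Equivalently,
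\begin{equation}\label{eq:v}
\pi\lambda_ir^2=v_i\,t^{\delta_i},\qquad
v_i=v_i(j,y)\triangleq\pi\lambda_i\left(P_iy^{\alpha_j}/P_j\right)^{\delta_i}.
\end{equation}
The distance to the nearest tier-$j$ BS has density $2\pi\lambda_jye^{-v_j}$. This BS serves $u_0$ when the other tier has no BS with $t<1$, which has probability $e^{-v_{3-j}}$. Hence, given that tier $j$ serves $u_0$, the serving distance $Y_j$ has density
\begin{equation}\label{eq:f}
f_{Y_j}(y)=\frac{2\pi\lambda_j}{\mathcal A_j}\,y\,e^{-v_1-v_2},
\end{equation}
where the normalizing constant $\mathcal A_j$ is the probability of joining tier $j$. Given $j$ and $y$, the other BSs form the original PPPs restricted to $t>1$.

\subsection{Performance Metric}

For $\beta>0$, the coverage probability is $\mathcal S=\Pr({\rm SIR}>\beta)$, and the outage probability is $1-\mathcal S$. We write $\mathcal S_j$ for the coverage probability given that tier $j$ serves $u_0$.

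\section{User-Centric Interference Nulling Scheme}

This section recalls the scheme and the assumptions under which \cite{cui16} analyzes it, and derives the distributions that enter the coverage formula.

\subsection{Scheme Description}

The design parameters are $U\in\{0,\ldots,N_1-1\}$ and $T_1,T_2\ge1$. A scheduled user of tier $j$ requests IN from every interfering macro-BS whose SIIR is below $T_j$. A macro-BS with $K$ requests grants $\min(U,K)$ of them, chosen uniformly, by zero-forcing beamforming. Pico-BSs use maximal ratio transmission.

The signal of $u_0$ thus has $M_1=N_1-u_{{\rm IN},0}$ or $M_2=N_2$ DoF. Here $u_{{\rm IN},0}=\min(U,K_0)$, and $K_0$ is the number of requests at the serving macro-BS. The signal gain $G$ is the squared norm of the projection of a standard complex Gaussian vector onto an independent $M_j$-dimensional subspace, so it is ${\rm Gamma}(M_j,1)$. An interferer $\ell$ that does not null $u_0$ uses a unit beamformer independent of its channel to $u_0$, so its gain $g_\ell$ is ${\rm Exp}(1)$. Given $M_j$, these gains are independent of one another and of the interferers' positions. If $t_\ell$ is the SIIR of interferer $\ell$, then
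\begin{equation}\label{eq:sir}
{\rm SIR}=G/W,\qquad W\triangleq\sum_\ell g_\ell/t_\ell .
\end{equation}

\subsection{Preliminary Results}

The theorems of \cite{cui16} rest on the following modeling approximations. We take them as hypotheses and make no others.
\begin{itemize}
\item[(A1)] For the purpose of counting requests at a macro-BS, the scheduled users of the two tiers form independent PPPs with densities $\lambda_1$ and $\lambda_2$. Their serving distances are independent, with densities $f_{Y_1}$ and $f_{Y_2}$.
\item[(A2)] The requests of $u_0$ are granted independently, each with the probability $p_c$ computed under (A1). Moreover, $u_{{\rm IN},0}$ is independent of $Y_1$ and of the interferers.\footnote{The last independence is implicit in \cite{cui16}, where it is used to average over $u_{{\rm IN},0}$.}
\end{itemize}

\begin{lemma}\label{lem:K}
$K_0$ is Poisson distributed with mean $\bar L$, where
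\[
\bar L=\sum_{j=1}^2\frac{\lambda_j}{\lambda_1}\big(T_j^{\delta_1}-1\big)\E\left[v_1(j,Y_j)\right],
\qquad\text{and}\qquad
p_c=\E\left[\min\left\{1,\frac{U}{K_0+1}\right\}\right].
\]
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:K}.
\end{IEEEproof}

Given $j$ and $y$, the interferers fall into the three classes of Table~\ref{tab:cl}, called $1C$, $1O$ and $2$ in \cite{cui16}. In any formula about class $k$, the index $i$ denotes the tier of that class. By \eqref{eq:v} and (A2), the SIIRs of the three classes form independent PPPs with intensity measures
\begin{equation}\label{eq:Lam}
\Lambda_k(\dd t)=\rho_kv_i\,\dd(t^{\delta_i}),\qquad t_k^-<t<t_k^+ .
\end{equation}

\begin{table}[h]
\caption{Classes of interferers.}\label{tab:cl}
\centering
\begin{tabular}{|c|l|c|c|c|}
\hline
$k$ & Interferers & $i$ & $\rho_k$ & $(t_k^-,t_k^+)$\\ \hline
1 & Macro-BSs that refuse the request of $u_0$ & 1 & $1-p_c$ & $(1,T_j)$\\ \hline
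2 & Macro-BSs that get no request from $u_0$ & 1 & $1$ & $(T_j,\infty)$\\ \hline
3 & Pico-BSs & 2 & $1$ & $(1,\infty)$\\ \hline
\end{tabular}
\end{table}

The counting argument uses two standard facts \cite[Chs.~4 and 5]{kingman93}.
\begin{itemize}
\item[(F1)] The $M$th point of a unit-rate Poisson process on $(0,\infty)$ is ${\rm Gamma}(M,1)$.
\item[(F2)] Let the points of a PPP with intensity measure $\Lambda$ receive integer marks, independently given the points, so that a point at $t$ receives mark $a$ with probability $q_a(t)$. Then the numbers of points with the different marks are independent Poisson variables with means $\int q_a\,\dd\Lambda$.
\end{itemize}

\section{Coverage Probability--General SIR Threshold Regime}

In this section, we state the main theorem and explain what its terms count. Let $B'(p,q,x)=\int_x^1w^{p-1}(1-w)^{q-1}\dd w$, and put
\[
D_k(p,q)=\rho_k\delta_iv_i\beta^{\delta_i}\left[B'\Big(p,q,\frac{t_k^-}{t_k^-+\beta}\Big)-B'\Big(p,q,\frac{t_k^+}{t_k^++\beta}\Big)\right],
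\]
where the second term is zero if $t_k^+=\infty$. Define
\begin{equation}\label{eq:nu}
\bar\nu_k=D_k(\delta_i,1-\delta_i),\qquad \nu_{k,a}=D_k(1+\delta_i,a-\delta_i)\quad(a\ge1).
\end{equation}
Bold letters denote sequences indexed by $a$, such as $\boldsymbol\nu_k=(\nu_{k,a})_{a\ge1}$. Let $\mathcal M_n$ be the set of nonnegative integer vectors $(m_a)_{a=1}^n$ with $\sum_aam_a=n$. With $H_0=1$, set
\begin{gather}
H_n(\mathbf x)=\sum_{(m_a)\in\mathcal M_n}\ \prod_{a=1}^n\frac{x_a^{m_a}}{m_a!},\qquad
\tilde{\mathcal L}_k^{(n)}=n!\,e^{-\bar\nu_k}H_n(\boldsymbol\nu_k),\label{eq:L}\\
Q_j(M,y)=\sum_{n=0}^{M-1}\frac1{n!}\sum_{n_1+n_2+n_3=n}\binom{n}{n_1,n_2,n_3}
\tilde{\mathcal L}_1^{(n_1)}\tilde{\mathcal L}_2^{(n_2)}\tilde{\mathcal L}_3^{(n_3)}.\label{eq:Q}
\end{gather}

\begin{theorem}[Coverage Probability {\cite[Theorem~1]{cui16}}]\label{thm:main}
For all $\beta$, $U$, $T_1$ and $T_2$, the coverage probability is:

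1) for a macro-user, $\mathcal S_1=\sum_{u=0}^U\Pr(u_{{\rm IN},0}=u)\int_0^\infty Q_1(N_1-u,y)f_{Y_1}(y)\dd y$;

2) for a pico-user, $\mathcal S_2=\int_0^\infty Q_2(N_2,y)f_{Y_2}(y)\dd y$;

3) overall, $\mathcal S=\mathcal A_1\mathcal S_1+\mathcal A_2\mathcal S_2$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:main}.
\end{IEEEproof}

These are the expressions of \cite{cui16}, term by term.\footnote{In the definition of $\mathcal M_n$ in the arXiv version of \cite{cui16}, the upper summation limit $3$ is a misprint for $n$.} That paper uses the variable $s=\beta P_iy^{\alpha_j}/P_j$, for which $\frac{2\pi\lambda_i}{\alpha_i}s^{2/\alpha_i}=\delta_iv_i\beta^{\delta_i}$ and $\frac1{1+sr^{-\alpha_i}}=\frac t{t+\beta}$.

The proof gives a meaning to each part of the formula. An interferer with SIIR $t$ consumes a random number of the signal's DoF, and this mark is at least $a$ with probability $(\frac\beta{t+\beta})^a$. The user is covered when the total mark $Z$ is less than $M_j$. The quantity $\nu_{k,a}$ is the mean number of class-$k$ interferers with mark $a$, and the summation index $m_a$ is their actual number. Finally, $\tilde{\mathcal L}_k^{(n)}/n!$ is the probability that class $k$ consumes $n$ DoF.

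This also explains the Toeplitz method. The recursion of \cite[Lemma~1]{yu18} is the classical recursion for a compound Poisson distribution \cite{panjer81}, here that of $Z$. The power series of \cite[Lemma~2]{yu18} is the generating function of $Z$. Neither is needed once $Z$ is written in terms of independent Poisson variables.

\section{Asymptotic Outage Probability Analysis--Low SIR Threshold Regime}

In this section, we let $\beta\to0$. Let $d_j$ be the smallest value that $M_j$ takes with positive probability. Then $d_2=N_2$. By Lemma~\ref{lem:K}, $d_1=N_1-U$ unless $T_1=T_2=1$, in which case no request is sent and $d_1=N_1$. Define
\begin{equation}\label{eq:mu}
\mu_{k,a}=\int t^{-a}\Lambda_k(\dd t)
=\frac{\rho_k\delta_iv_i}{a-\delta_i}\left[(t_k^-)^{\delta_i-a}-(t_k^+)^{\delta_i-a}\right].
\end{equation}

\begin{theorem}[Asymptotic Outage Probability {\cite[Theorem~2]{cui16}}]\label{thm:low}
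As $\beta\to0$, we have $1-\mathcal S_j\sim b_j\beta^{d_j}$, where
\[
b_j=\Pr(M_j=d_j)\int_0^\infty\sum_{n_1+n_2+n_3=d_j}\ \prod_{k=1}^3H_{n_k}(\boldsymbol\mu_k)\,f_{Y_j}(y)\dd y\in(0,\infty).
\]
Consequently, $1-\mathcal S\sim\beta^d\sum_{j:\,d_j=d}\mathcal A_jb_j$ with $d=\min(d_1,d_2)$. The coefficient $b_2$ is nonincreasing in $U$, and strictly decreasing if $T_2>1$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:low}.
\end{IEEEproof}

The design rule of \cite{cui16} follows. If $T_1$ or $T_2$ exceeds $1$, the order $d$ is largest exactly when $U\le N_1-N_2$. For $U<N_1-N_2$, the coefficient is $\mathcal A_2b_2$. Hence one of $N_1-N_2-1$ and $N_1-N_2$ minimizes the asymptotic outage probability.

\section{Asymptotic Coverage Probability Analysis--High SIR Threshold Regime}

In this section, we let $\beta\to\infty$. Let $B(p,q)=B'(p,q,0)$ be the beta function. For serving tier $j$ and $z>0$, put
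\[
\kappa_i=\delta_i\pi\lambda_i(P_i/P_j)^{\delta_i}z^{\alpha_j/\alpha_i},\qquad
\bar\gamma_i=\kappa_iB(\delta_i,1-\delta_i),\qquad
\gamma_{i,a}=\kappa_iB(1+\delta_i,a-\delta_i).
\]

\begin{theorem}[Asymptotic Coverage Probability]\label{thm:high}
For arbitrary $\alpha_1,\alpha_2>2$, as $\beta\to\infty$, we have $\mathcal S_j\sim c_j\beta^{-2/\alpha_j}$, where
\begin{equation}\label{eq:c}
c_j=\frac{\pi\lambda_j}{\mathcal A_j}\,\E\Bigg[\int_0^\infty e^{-\bar\gamma_1-\bar\gamma_2}
\sum_{n+n'<M_j}H_n(\boldsymbol\gamma_1)H_{n'}(\boldsymbol\gamma_2)\,\dd z\Bigg]\in(0,\infty).
\end{equation}
Consequently, $\mathcal S\sim\beta^{-2/\alpha_{\max}}\sum_{j:\,\alpha_j=\alpha_{\max}}\mathcal A_jc_j$, where $\alpha_{\max}=\max(\alpha_1,\alpha_2)$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:high}.
\end{IEEEproof}

When $\alpha_1=\alpha_2$, each term of \eqref{eq:c} is a gamma integral, $\int_0^\infty z^pe^{-cz}\dd z=\Gamma(p+1)c^{-p-1}$. Evaluating these gives the coefficients of \cite[Theorem~4]{cui16}.

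When $\alpha_1\ne\alpha_2$, delete the factor $e^{-\bar\gamma_{3-j}}<1$ and integrate in the same way. This gives the coefficient $\eta_j$ of the upper bound in \cite[Theorem~3]{cui16}, so $c_j<\eta_j$.\footnote{In the last line of the expression for $\eta_2$ in the arXiv version of \cite{cui16}, $\lambda_1$ should read $\lambda_2$, as in the proof given there.} With $\alpha_{\min}=\min(\alpha_1,\alpha_2)$, the lower bounds there have order $\beta^{-\delta_j\alpha_{\max}/\alpha_{\min}}$ for $\mathcal S_j$ and $\beta^{-2/\alpha_{\min}}$ for $\mathcal S$. Both decay faster than the orders in Theorem~\ref{thm:high}. Therefore all the bounds of that theorem hold for large $\beta$.

Note that $U$ enters \eqref{eq:c} only through $M_1=N_1-\min(U,K_0)$. Thus $U=0$ maximizes the asymptotic coverage probability, in agreement with \cite{cui16}.

\section{Conclusions}

We showed that coverage under user-centric IN is the event that a sum of integer marks stays below the DoF of the signal. The coverage formula of \cite{cui16} then follows by listing the outcomes of independent Poisson variables. Its low and high SIR threshold limits follow from the limits of their means.

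\appendices

\section{Proof of Lemma \ref{lem:K}}\label{app:K}

A tier-$j$ user with serving distance $y$ sends a request to a given macro-BS when the SIIR lies in $(1,T_j)$. By \eqref{eq:v}, this places the user in an annulus of area $(T_j^{\delta_1}-1)v_1(j,y)/\lambda_1$ around the BS. By (A1) and (F2), the number of such users is Poisson, with mean $\lambda_j$ times the expected area. Adding the two tiers gives $\bar L$. (Integrating over $y$ first and over the user's position second gives the double integral written in \cite{cui16}.)

Conditioning a PPP to have a point at a given place leaves the law of its other points unchanged (Slivnyak's theorem). So a request of $u_0$ competes with a number $K$ of others that is distributed as $K_0$. Given $K$, it is granted with probability $\min\{1,U/(K+1)\}$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Condition on the serving tier $j$, on $Y_j=y$ and on $M_j=M$. By total probability and (A2), it suffices to show that $\Pr(G>\beta W)=Q_j(M,y)$. Note that $W$ is finite almost surely, since $\delta_i<1$ gives $\E[W]=\sum_k\int t^{-1}\Lambda_k(\dd t)<\infty$.

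\emph{1) Coverage is a count.} By (F1), we may take $G$ to be the $M$th point of a unit-rate Poisson process independent of the interferers and their gains. Let $Z$ be the number of its points in $(0,\beta W]$. Then
\begin{equation}\label{eq:count}
G>\beta W\iff Z<M .
\end{equation}

\emph{2) Each interferer contributes a geometric mark.} Cut $(0,\beta W)$ into consecutive intervals of lengths $\beta g_\ell/t_\ell$, in order of increasing $t_\ell$. Mark interferer $\ell$ with the number of points in its interval. Almost surely, the marks add up to $Z$. Counts in disjoint intervals are independent, and so are the $g_\ell$. Hence, given the three PPPs, the marks are independent, and an interferer with SIIR $t$ has mark $a\ge0$ with probability
\begin{equation}\label{eq:geo}
\int_0^\infty e^{-\beta g/t}\frac{(\beta g/t)^a}{a!}\,e^{-g}\dd g=w(1-w)^a,\qquad w=\frac t{t+\beta}.
\end{equation}

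\emph{3) Sort the interferers by mark.} For $a\ge1$, let $X_{k,a}$ be the number of class-$k$ interferers with mark $a$. By (F2), these are independent Poisson variables. Substituting $t=\beta w/(1-w)$ in \eqref{eq:Lam} gives
\[
\Lambda_k(\dd t)=\rho_k\delta_iv_i\beta^{\delta_i}\,w^{\delta_i-1}(1-w)^{-\delta_i-1}\dd w .
\]
Comparing with \eqref{eq:nu}, we obtain
\begin{equation}\label{eq:means}
\E[X_{k,a}]=\int w(1-w)^a\,\dd\Lambda_k=\nu_{k,a},\qquad
\sum_{a\ge1}\nu_{k,a}=\int(1-w)\,\dd\Lambda_k=\bar\nu_k .
\end{equation}
The total mark $Z_k=\sum_aaX_{k,a}$ of class $k$ equals $n$ exactly when $(X_{k,a})_{a=1}^n\in\mathcal M_n$ and $X_{k,a}=0$ for all $a>n$. Multiplying the Poisson probabilities yields
\begin{equation}\label{eq:pmf}
\Pr(Z_k=n)=e^{-\bar\nu_k}H_n(\boldsymbol\nu_k)=\tilde{\mathcal L}_k^{(n)}/n! .
\end{equation}
Since $Z=Z_1+Z_2+Z_3$ with independent summands,
\[
\Pr(Z<M)=\sum_{n_1+n_2+n_3<M}\ \prod_{k=1}^3\frac{\tilde{\mathcal L}_k^{(n_k)}}{n_k!}=Q_j(M,y).
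\]
Together with \eqref{eq:count}, this proves the theorem.

\section{Proof of Theorem \ref{thm:low}}\label{app:low}

Condition on $j$ and on $M_j=M$. The density of $G$ at $x$ is at most $x^{M-1}/(M-1)!$, so $\Pr(G\le x)\le x^M/M!$. Also, $Z=M$ implies outage by \eqref{eq:count}, and $Z$ is Poisson with mean $\beta W$ given $W$. Therefore,
\begin{equation}\label{eq:sand}
\frac{\E[e^{-\beta W}W^M]}{M!}=\frac{\Pr(Z=M)}{\beta^M}\le\frac{\Pr(G\le\beta W)}{\beta^M}\le\frac{\E[W^M]}{M!}.
\end{equation}
By monotone convergence, the left side tends to the right side as $\beta\downarrow0$. This holds both with and without conditioning on $Y_j=y$.

To evaluate the limit, fix $y$. By \eqref{eq:means} and \eqref{eq:mu},
\[
\bar\nu_k\le\beta\mu_{k,1}\to0,\qquad
\frac{\nu_{k,a}}{\beta^a}=\int\frac{t}{(t+\beta)^{a+1}}\Lambda_k(\dd t)\uparrow\mu_{k,a}.
\]
Every monomial of $H_n$ satisfies $\sum_aam_a=n$, so \eqref{eq:pmf} gives $\beta^{-n}\Pr(Z_k=n\mid y)\to H_n(\boldsymbol\mu_k)$. Hence
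\[
\frac{\E[W^M\mid y]}{M!}=\lim_{\beta\to0}\frac{\Pr(Z=M\mid y)}{\beta^M}
=\sum_{n_1+n_2+n_3=M}\ \prod_{k=1}^3H_{n_k}(\boldsymbol\mu_k).
\]
This is a nonzero polynomial in $v_1,v_2$ with nonnegative coefficients, so its integral against \eqref{eq:f} is finite and positive. By \eqref{eq:sand}, the outage probability given $M_j=M$ is asymptotic to that integral times $\beta^M$. In the finite average over $M_j$, the value $M=d_j$ dominates, which gives $b_j$.

Finally, $U$ enters $b_2$ only through the factor $\rho_1=1-p_c$ of $\boldsymbol\mu_1$. If $T_2=1$, then $\boldsymbol\mu_1=0$ and $b_2$ does not depend on $U$. If $T_2>1$, then $b_2$ increases strictly with $\rho_1$. In that case $\bar L>0$, so $p_c$ increases strictly with $U$ by Lemma~\ref{lem:K}.

\section{Proof of Theorem \ref{thm:high}}\label{app:high}

Substitute $z=\beta^{\delta_j}y^2$ in Theorem~\ref{thm:main}. Then $\delta_iv_i\beta^{\delta_i}=\kappa_i$ depends on $z$ but not on $\beta$, and
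\[
\beta^{\delta_j}\mathcal S_j=\frac{\pi\lambda_j}{\mathcal A_j}\,\E\Bigg[\int_0^\infty e^{-v_1-v_2}
\sum_{n_1+n_2+n_3<M_j}\ \prod_{k=1}^3e^{-\bar\nu_k}H_{n_k}(\boldsymbol\nu_k)\,\dd z\Bigg].
\]
Fix $z$ and let $\beta\to\infty$. Then $v_i\to0$, and $t/(t+\beta)\to0$ for $t=1$ and $t=T_j$. By \eqref{eq:nu}, coordinatewise,
\[
(\bar\nu_1,\boldsymbol\nu_1)\to(0,\mathbf 0),\qquad
(\bar\nu_2,\boldsymbol\nu_2)\to(\bar\gamma_1,\boldsymbol\gamma_1),\qquad
(\bar\nu_3,\boldsymbol\nu_3)\to(\bar\gamma_2,\boldsymbol\gamma_2).
\]
Thus the integrand tends to that of \eqref{eq:c}.

For $\beta\ge1$, we have $\nu_{k,a}\le\gamma_{i,a}$ and $\bar\nu_3\ge\kappa_2B'(\delta_2,1-\delta_2,\frac12)$. So, uniformly in $\beta\ge1$, the integrand is bounded by a finite linear combination of nonnegative powers of $z$ times $\exp(-cz^{\alpha_j/\alpha_2})$, for some $c>0$. Dominated convergence gives $\beta^{\delta_j}\mathcal S_j\to c_j<\infty$. The term $n=n'=0$ shows that $c_j>0$.

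\end{document}
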